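\documentclass[letter,twocolumn]{jpsj3}
\usepackage{txfonts}
\usepackage{bm}

\title{Proof of First-Order Transitions for Cuboc Orders in Stacked Kagome Heisenberg Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
Combining a contour argument with an entropy inequality, we prove that classical Heisenberg spins on the stacked Kagome lattice undergo 1st-order thermal transitions into cuboc phases.
For the $J_1-J_d$ system with $J_1<0$, any nonzero inter-layer coupling, and $J_d$ slightly above $|J_1|/2$, we show that two chiral cuboc2 states coexist in the bulk limit with a non-cuboc state of higher energy.
Only numerical evidence was previously available for this transition.
We also find that the transition temperature vanishes linearly in $J_d-|J_1|/2$, and derive an exact variational formula for the slope.
The same results are proved for a cuboc1 transition in the presence of a weak ferromagnetic 2nd-neighbor coupling.
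}

\begin{document}
\maketitle

Competing exchange couplings can force classical spins into non-coplanar patterns, which break a discrete chiral symmetry in addition to the spin rotations.
On the Kagome lattice, two such patterns place twelve sublattices at the vertices of a cuboctahedron.\cite{Messio,Domenge}
They are called cuboc1 and cuboc2, and have been discussed in connection with kapellasite.\cite{Kapella}

The order of their thermal transitions has so far been studied by simulations and field theory.
For the stacked $J_1-J_d$ system, Seki and Okunishi\cite{SO} carried out Monte Carlo (MC) simulations up to the linear size $L=72$.
They observed double-peak histograms at the cuboc2 transition for $0.5\lesssim J_d/|J_1|\le0.8$, whereas the cuboc1 transition remained undecided.
A 1st-order chiral transition was also seen in MC simulations of the planar $J_1-J_2$ system.\cite{Domenge2}
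For the effective O(3)$\times$O(3) theory, the renormalization group\cite{RG} and simulations\cite{Loison} point to a 1st-order transition.
To our knowledge, however, no discontinuity has been proved for any cuboc system.

The obstacle is that the standard rigorous tools do not fit these systems.
Proofs of 1st-order transitions for short-range models with a continuous symmetry usually rest on reflection positivity,\cite{RP} while the Pirogov-Sinai theory\cite{PS} starts from finitely many ground states and convergent expansions around them.
The cuboc phases have Goldstone modes, and their boundaries carry further degeneracies.\cite{GP}

In this letter, we prove 1st-order transitions for both cuboc orders near their ground-state phase boundaries.
We first develop a contour method that needs neither reflection positivity nor a nondegenerate spin-wave spectrum.
We then verify its assumptions for the cuboc1 and the cuboc2 in turn.

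For unit vectors ${\bm S}_i\in{\mathbb R}^3$ on a periodic lattice of $N$ sites, we consider
\begin{eqnarray}
{\cal H}&=&J_1\sum_{\langle i,j\rangle_1}{\bm S}_i\cdot{\bm S}_j+J_2\sum_{\langle i,j\rangle_2}{\bm S}_i\cdot{\bm S}_j\nonumber\\
&&+J_d\sum_{\langle i,j\rangle_d}{\bm S}_i\cdot{\bm S}_j+J_c\sum_{\langle i,j\rangle_c}{\bm S}_i\cdot{\bm S}_j .
\label{model}
\end{eqnarray}
The first three sums run over the six edges, the six 2nd-neighbor pairs, and the three diagonals of each hexagon, and the last one couples the layers.
In Ref.~\citen{SO}, $J_2$ acts on only half of these pairs; the two models coincide at $J_2=0$.
After reversing every other layer if necessary, we may take $J_c=-J<0$.
We put $J_d=J_d^0+\delta$ with small $\delta>0$, and treat two cases:
\begin{itemize}
\item[(I)] $J_2=-J_d^0/2$ and $J_1>0$, with $J_d^0/J_1$ and $J/J_1$ positive and sufficiently small (cuboc1).
\item[(II)] $J_1+3J_2+2J_d^0=0$ and $J_1<\min(J_2,J_d^0)$, with any $J>0$ (cuboc2).
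\end{itemize}
Case (II) contains $J_1=J_c=-1$, $J_2=0$, $J_d=1/2+\delta$, the lower end of the range reported in Ref.~\citen{SO}.

Up to a constant, we have
\begin{equation}
{\cal H}={\cal H}_0+\delta W,\qquad W=\sum_{\langle i,j\rangle_d}(1+{\bm S}_i\cdot{\bm S}_j).
\end{equation}
As shown below, ${\cal H}_0$ is a sum of squares of local linear combinations of spins, including $(J/2)|{\bm S}_i-{\bm S}_j|^2$ for each inter-layer bond.
Let ${\cal G}$ be the set of ground states, that is, of infinite configurations on which all the squares vanish.
Write the in-plane part of ${\cal H}_0$ as $\frac12\sum Q_{ij}{\bm S}_i\cdot{\bm S}_j$, and let $P$ project onto the tangent planes of $S\in{\cal G}$.
We denote the value of $W$ per spin by $w(S)$, and define the spin-wave entropy by
\begin{eqnarray}
s(S)&=&-\tfrac12\,{\rm tr}\,\varphi(PQP),\\
\varphi(x)&=&\int_0^{2\pi}\frac{dk_z}{2\pi}\log[x+2J(1-\cos k_z)],\nonumber
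\end{eqnarray}
where tr is the trace per spin over the tangent planes.
Note that $\varphi$ is continuous and strictly concave on $[0,\infty)$.

We will verify three properties in both cases.
\begin{itemize}
\item[(P1)] All ground states have a common period.
\item[(P2)] Those with $w=0$ are exactly the cuboc states, which form one O(3) orbit, isolated from the rest ${\cal G}'$ of ${\cal G}$.
\item[(P3)] Some $S\in{\cal G}'$ has a larger entropy than the cuboc value $s_{\rm c}$.
\end{itemize}
They imply that the constants
\begin{equation}
w_0=\min_{{\cal G}'}w,\qquad \lambda_*=\max_{S\in{\cal G}'}\frac{s(S)-s_{\rm c}}{w(S)}
\label{slope}
\end{equation}
are positive and finite.

We use two order parameters.
The scalar chirality $\kappa_S$ is the average of ${\bm S}_A\cdot({\bm S}_B\times{\bm S}_C)$ over the 2nd-neighbor triangles for (I) and the elementary triangles for (II).
The triangles are oriented so that the two components of the cuboc orbit have $\kappa_S=\pm1/\sqrt2$.
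The cuboc fraction $n_{\rm c}\in[0,1]$ is the spatial average of a continuous local function equal to 1 near the cuboc states and 0 near ${\cal G}'$.

{\bf Theorem.}
{\it In cases (I) and (II), for every small $\epsilon>0$ there are $\delta_0,T_0>0$ such that the following holds for $0<\delta<\delta_0$.
Put $T_*=\delta/\lambda_*$, and let $L\to\infty$ along multiples of a suitable integer.

(i) For $T\le(1-\epsilon)T_*$, there is chiral long-range order, with $\liminf\langle|\kappa_S|\rangle\ge1/\sqrt2-\epsilon$.
For $(1+\epsilon)T_*\le T\le T_0$, we have $\limsup\langle n_{\rm c}\rangle\le\epsilon$.

(ii) At some $T_c$ with $|T_c/T_*-1|\le\epsilon$, three periodic Gibbs states coexist.
Two have $\langle n_{\rm c}\rangle\ge1-\epsilon$ and $\pm\langle\kappa_S\rangle\ge1/\sqrt2-\epsilon$.
The third has $\langle n_{\rm c}\rangle\le\epsilon$, and its energy per spin exceeds theirs by at least $(w_0-\epsilon)\delta$.}

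In order to prove this, we group the spins into cells forming a cubic lattice, so that all ground states are constant in the cell variables and only touching cells interact.
Then ${\cal G}$ is a compact real algebraic set.
It therefore has finitely many connected components ${\cal G}_\alpha$, and two points of one component are joined within it by a path of finite length.\cite{BCR}
Compactness also gives the following fact.

$(\ast)$ For any radius and accuracy, the cells in a ball of that radius are close to a single ground state, unless ${\cal H}_0$ has at least a fixed positive energy within a fixed larger ball.

The first lemma excludes mixtures of different components.
It plays the role of the forbidden gap in Ref.~\citen{RP}, and its separation of small and large contours is inspired by Zahradn\'{\i}k's method.\cite{PS}

{\bf Lemma 1.}
{\it Assume (P1).
For any $\epsilon>0$ there are $T_0,\delta_0>0$ such that, with probability tending to 1 as $L\to\infty$ uniformly in $T\le T_0$ and $0\le\delta\le\delta_0$, all but a fraction $\epsilon$ of the cells are within distance $\epsilon$ of a single ${\cal G}_\alpha$.}

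{\it Proof.}
We choose successively a small $\eta$, integers $k$ and $\ell$ with $1\ll k\ll\ell$ and $k\,|\,\ell$, and finally large $\beta=1/T$ and small $\delta$.
Put $\zeta=\eta^{3/2}$.
Constants $C$ are independent of these choices, and adjacency includes contact at corners.

Give a cell the label $\alpha$ if it and its neighbors are within a fixed small distance of ${\cal G}_\alpha$.
Adjacent cells cannot have different labels.
Divide the torus into $V$ blocks of side $\ell$, and call a block hot if its ${\cal H}_0$ energy exceeds $\eta\ell^2$.
A block is bad if it is within two blocks of a hot one, and good otherwise.
By $(\ast)$, the $3^3$ blocks around a good block contain at most $C\eta\ell^2$ unlabeled cells.
By the isoperimetric inequality, all but a fraction $C\zeta$ of their cells then carry one label, which we assign to the central block.
Adjacent good blocks have the same label.

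{\it Step 1: selecting contours.}
Call the connected components of bad blocks clusters, and those of good blocks islands.
Fix $\theta$ with $\sum_{j\ge1}j^3\theta^j\le\zeta$.
For an island $I$, let $n_I$ be the least $j$ such that more than $\theta^j|I|$ clusters of size $j$ touch $I$, with $n_I=\infty$ if there is none.
The clusters that touch $I$ and have size $j<n_I$ are called negligible.

A negligible cluster has $|I|\ge\theta^{-j}>j^3$.
It is therefore too small to wrap around the torus, and $I$ lies outside its hull, meaning the cluster with its holes filled.
The outer boundary of a finite connected set is connected,\cite{Timar} so $I$ is the only island touching this hull from outside.
Hulls are nested or disjoint.

Let $B$ be the union of the clusters not contained in any negligible hull.
Each component $R$ of its complement consists of one island $I$ and the negligible hulls attached to it, and these hulls occupy at most $\zeta|I|$ blocks.
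Give $R$ the label of $I$, and let $D_\alpha$ be the union of the components labeled $\alpha$.
If $B\ne\emptyset$, then $n_R:=n_I$ is finite.
The $c_R$ clusters of $B$ touching $R$ all have size at least $n_R$, and
\begin{equation}
|R|\le2\theta^{-n_R}c_R,\qquad \sum_Rc_R\le26|B|.
\label{size}
\end{equation}
In particular $V\le|B|+52|B|\theta^{-|B|}$, so that $|B|\ge c_\theta\log V$ with $c_\theta>0$.

The number of possible $\Gamma=(B,\{D_\alpha\})$ with $|B|=b$ is at most $C_\theta^b$.
To see this, start at the origin and explore one component $R$ at a time in breadth-first order.
Reveal a whole cluster whenever a new one is hit, and begin the next component beside a revealed cluster.
If $c'_R$ new clusters are hit from $R$, then $\sum c'_Rn_R\le b$.
Hence there are at most $C^b$ choices for the rooted cluster shapes, the labels, the numbers $c_R$ and $c'_R$, and those $n_R$ with $c'_R>0$.
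It remains to specify the times of the hits.
By Eq.~(\ref{size}), the number of choices for $R$ is at most
\[
(3\theta^{-n_R}c_R)^{c'_R}/c'_R!\le\theta^{-n_Rc'_R}e^{3c_R},
\]
and the product over $R$ is at most $\theta^{-b}e^{78b}$.

{\it Step 2: a variational bound.}
Let ${\rm Ent}\le0$ be the entropy relative to the normalized product measure, and put $\Phi(\nu)={\rm Ent}(\nu)-\beta\langle{\cal H}\rangle_\nu$.
Let $\Phi_A$ be the same functional for the marginal on $A$, keeping only the interactions inside $A$.
If $\mu_\Gamma$ is the Gibbs measure conditioned on $\Gamma$, then $\Phi(\mu_\Gamma)=\log[Z\,{\rm Prob}(\Gamma)]$.
At least $|B|/125$ blocks of $B$ are hot.
Thus, for any $A_\alpha\subset D_\alpha$, subadditivity of the entropy gives
\begin{equation}
\Phi(\mu_\Gamma)\le\sum_\alpha\Phi_{A_\alpha}(\mu_\Gamma)-\beta\eta\ell^2|B|/125 .
\label{cut}
\end{equation}

Let $g_\alpha(t)$ be the supremum of $\Phi$ over measures in which the expected fraction of blocks that are not good with label $\alpha$ is at most $t$.
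This function is concave, and $g_\alpha\le\log Z\le0$.
The uniform measure on a $1/\beta$-neighborhood of a ground state gives $g_\alpha(0)\ge-CEV$, where $E=\ell^3(\log\beta+\beta\delta)$.
Concavity then yields
\begin{equation}
g_\alpha(\zeta+t)\le g_\alpha(\zeta)+CEVt/\zeta\qquad(t\ge0).
\label{conc}
\end{equation}

Let $\nu$ attain $g_\alpha(\zeta)$, up to an error that we may send to zero.
By averaging, we take $\nu$ invariant under block translations.
The translates of $D_\alpha^c$ cover every block equally often, so Shearer's inequality\cite{Shearer} bounds the entropy of $\nu$ on $D_\alpha^c$ from below by $(1-|D_\alpha|/V)\,{\rm Ent}(\nu)$.
Since the interactions are nonnegative, every $A'\subset D_\alpha^c$ satisfies
\begin{equation}
\Phi_{A'}(\nu)\ge(1-|D_\alpha|/V)\,g_\alpha(\zeta).
\label{shear}
\end{equation}

{\it Step 3: gluing.}
Subdivide the blocks into cubes of side $k$.
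Call a cube regular if its cells are within $\zeta$ of one point of ${\cal G}_\alpha$.
By $(\ast)$ and $\ell\gg k$, at most a fraction $C\zeta$ of the cubes in a good block with label $\alpha$ are irregular.

Obtain $A_\alpha$ from $D_\alpha$, and $A'$ from $D_\alpha^c$, by removing a boundary layer whose depth is a multiple of $k$ in $[\ell/4,\ell/2]$.
Sample $A_\alpha$ from $\mu_\Gamma$, and $A'$ independently from $\nu$.
We average over the depth, as in De Giorgi's slicing argument.\cite{DalMaso}
For some depth, $A_\alpha$ and $A'$ then have at most $C(\ell/k)^2|B|$ exposed cube faces, of which at most $C\zeta(\ell/k)^2|B|$ in expectation belong to irregular cubes.

Fix a reference point and a finite $\zeta$-net in ${\cal G}_\alpha$.
Subdividing paths of finite length, we join each point of the net to the reference point by a chain in ${\cal G}_\alpha$ whose squared steps sum to at most $\zeta$.
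Let $h$ bound the number of steps, and choose $k\ge h^2/\zeta$.
Fill the gap between $A_\alpha$ and $A'$ with the reference state, except that in front of each regular face we place the appropriate chain, layer by layer.
Overlaps at edges are filled arbitrarily.
Because ${\cal H}_0$ is a sum of squares vanishing on ${\cal G}$, a regular face costs at most $C(\zeta k^2+h^2k)\le C'\zeta k^2$.
An irregular face costs at most $Ck^2$.
Finally, smear each spin in the gap over a $1/\beta$-neighborhood.
The resulting measure $\tilde\nu$ obeys
\[
\Phi(\tilde\nu)\ge\Phi_{A_\alpha}(\mu_\Gamma)+\Phi_{A'}(\nu)-C(\beta\zeta\ell^2+E)|B|.
\]

Its expected number of blocks that are not good with label $\alpha$ is at most $\zeta V+C|B|$.
Equations~(\ref{conc}) and (\ref{shear}) therefore give
\[
\Phi_{A_\alpha}(\mu_\Gamma)\le\frac{|D_\alpha|}{V}\log Z+C\Bigl(\beta\zeta\ell^2+\frac E\zeta\Bigr)|B|.
\]
Insert this into Eq.~(\ref{cut}), and use $-\log Z\le CEV$.
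Since $\zeta\ll\eta$, and $E/\zeta\ll\beta\eta\ell^2$ for large $\beta$ and small $\delta$, we obtain
\begin{equation}
{\rm Prob}(\Gamma)\le\exp(-\beta\eta\ell^2|B|/250).
\end{equation}
Summing over $|B|\ge c_\theta\log V$ shows that $B$ is empty with probability tending to 1.
In that event one island fills all but a fraction $\zeta$ of the torus, and the lemma follows from $(\ast)$. \hfill$\Box$

The second lemma justifies the harmonic approximation (compare Ref.~\citen{BCK}), even when soft modes are present.
For a continuous, periodic, finite-range interaction $U$, let $u(S)$ be its value per spin, and put $p(\beta,U)=\lim N^{-1}\log\int e^{-\beta{\cal H}_0-U}$.

{\bf Lemma 2.}
{\it Under (P1),}
\begin{equation}
\lim_{\beta\to\infty}[\,p(\beta,U)+\log2\beta\,]=\max_{S\in{\cal G}}[\,s(S)-u(S)\,].
\label{harm}
\end{equation}

{\it Proof.}
Let $K$ be the full Hessian at $S\in{\cal G}$.
For the lower bound, take Gaussian tangent fluctuations with covariance $[\beta(K+t)]^{-1}$ as a trial state, mapped to the spheres stereographically.
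Then let $\beta\to\infty$ and $t\downarrow0$.

For the upper bound, cut the system into cubes of side $k$.
Keep the squares inside each cube and the inter-layer bonds to the layer just below it, and integrate the cubes from the top down.
The discarded terms of $U$, and the opening of the torus at one layer, do not contribute as $L\to\infty$ and then $k\to\infty$.
It thus suffices to bound the integral over one cube, uniformly in the layer below.

If that layer has positive in-plane energy, the integral is exponentially small.
Otherwise the unique zero of the energy repeats that layer, and the inter-layer bonds make the Hessian positive definite.
For nearby layers the energy is $C^2$-close and still nonnegative, so Laplace's upper bound holds uniformly by compactness.
An in-plane eigenvalue $x$ contributes to the determinant the factor
\[
J^k\frac{\cosh(k+\frac12)a}{\cosh\frac12a}\ge\tfrac12e^{k\varphi(x)},\qquad 2\cosh a=2+\frac xJ .
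\]
Polynomial approximation of $\varphi$ shows that ${\rm tr}\,\varphi$ is, to any accuracy, the average of a continuous local function.
By $(\ast)$, a zero-energy patch is locally close to ${\cal G}$ away from its boundary.
Letting $k\to\infty$ proves Eq.~(\ref{harm}). \hfill$\Box$

{\it Proof of the Theorem from (P1)--(P3).}
Put $\lambda=\beta\delta$ and $U=\lambda W$.
The convergence in Eq.~(\ref{harm}) is uniform for bounded $\lambda$, and convexity allows us to pass to derivatives.
For $\lambda>\lambda_*$ the right-hand side is the constant $s_{\rm c}$, so $\langle W\rangle/N\to0$.
Since $\langle W\rangle$ decreases with $\lambda$ at fixed $\beta$, this is uniform in $\lambda\ge\lambda_*/(1-\epsilon)$.
Lemma 1 and $w_0>0$ then give the chiral order.
For $\lambda\le\lambda_*/(1+\epsilon)$, adding a small multiple of $Nn_{\rm c}$ to $U$ leaves the right-hand side unchanged, so $\langle n_{\rm c}\rangle\to0$.
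This proves (i).

By continuity, each large torus has a temperature $T_L$ between the two ranges at which ${\rm Prob}(n_{\rm c}>1/2)=1/2$.
Pass to a subsequence with $T_L\to T_c$.
Condition on $n_{\rm c}\le1/2$, or on $n_{\rm c}>1/2$ together with either sign of $\kappa_S$.
Each conditioning lowers $\Phi$ by a bounded amount.
The limiting measures therefore satisfy the variational principle, and are Gibbs states at $T_c$.\cite{Georgii}
Lemma 1 gives their order parameters, and shows that their values of $W$ per spin differ by at least $w_0-\epsilon/2$.

Finally, the derivative of Eq.~(\ref{harm}) under $\beta\to t\beta$ at fixed $U$ shows that ${\cal H}_0$ per spin equals $T_c[1+o(1)]$ in all three states as $\delta\to0$.
These contributions differ by $o(\delta)$, which proves (ii). \hfill$\Box$

Let us now verify (P1)--(P3) for the cuboc1 case (I).
Number the spins of a hexagon cyclically, and put ${\bm t}_j={\bm S}_j+{\bm S}_{j+3}$ for $j=0,1,2$.
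Expanding the squares shows that the in-plane part of ${\cal H}_0$ is
\begin{equation}
\frac{2J_1+J_d^0}{4}\sum_{\triangle}|{\bm S}_A+{\bm S}_B+{\bm S}_C|^2+\frac{J_d^0}{4}\sum_{\rm hex}\sum_{j<l}|{\bm t}_j-{\bm t}_l|^2 .
\label{sos1}
\end{equation}
In a ground state, neighboring spins have the product $-1/2$, and each hexagon has ${\bm t}_0={\bm t}_1={\bm t}_2=2{\bm m}$.

If ${\bm m}=0$, the 2nd-neighbor product is $1/2$.
If ${\bm m}\ne0$, the vectors ${\bm S}_j-{\bm m}$ are orthogonal to ${\bm m}$ and have equal lengths.
Consecutive ones make a fixed obtuse angle, and three steps reverse the vector.
This forces the angle to be $\pi$, so the 2nd-neighbor product is 1.

The four neighbors of a site satisfy ${\bm S}_A+{\bm S}_B={\bm S}_{A'}+{\bm S}_{B'}$, whence ${\bm S}_A\cdot{\bm S}_{A'}={\bm S}_B\cdot{\bm S}_{B'}$.
Thus all hexagons are of the same type.
One hexagon, which is fixed up to O(3), determines three consecutive spins of each neighboring hexagon, and hence the whole state.
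So ${\cal G}$ consists of the cuboc1 and $\sqrt3\times\sqrt3$ orbits of Ref.~\citen{Messio}.
This gives (P1) and (P2), with $w_0=1/2$.

For (P3), set $J_1=1$, and let $K_\triangle$ be the Hessian of Eq.~(\ref{sos1}) at $J_d^0=0$.
For the coplanar $\sqrt3\times\sqrt3$ state, $K_\triangle$ has the well-known flat band of zero modes.\cite{CHS}
Hence $s\to+\infty$ as $J_d^0,J\to0$.

For the cuboc1, a zero mode of $K_\triangle$ rotates each triangle rigidly, and the rotation vectors of two triangles sharing a site $i$ differ by $\vartheta_i{\bm S}_i$.
Around a hexagon, $\sum_j\pm\vartheta_j{\bm S}_j=0$.
Since ${\bm S}_{j+3}=-{\bm S}_j$ and ${\bm S}_0,{\bm S}_1,{\bm S}_2$ are independent, $|\vartheta|$ is constant along each chain of diagonals.
There is thus no finitely supported zero mode, and the Bloch determinant of $K_\triangle$ is a nonzero trigonometric polynomial.
Its logarithm is integrable, so $s_{\rm c}\le-\frac12{\rm tr}\log K_\triangle<\infty$, independently of $J_d^0$ and $J$.
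This proves (P3).

We next turn to the cuboc2 case (II).
On a hexagon, the Fourier mode $e^{i\pi jl/3}$ has the exchange eigenvalue
\[
\Lambda_l=2J_1\cos(\pi l/3)+2J_2\cos(2\pi l/3)+(-1)^lJ_d^0 .
\]
Condition (II) says that $\Lambda_0=\Lambda_{\pm1}<\Lambda_{\pm2},\Lambda_3$.
Subtracting $\Lambda_0$ gives the sum of squares, which vanishes when the spins on each hexagon are an affine function of position.
As they have unit length, they then form a regular hexagon inscribed in the sphere, possibly reduced to a point.
We denote its center by ${\bm m}$ and its squared side by $x=1-|{\bm m}|^2$.

The ferromagnet belongs to ${\cal G}$, and it yields (P3) by the usual preference of fluctuations for collinear states.\cite{Henley}
Indeed, Jensen's inequality at each wave vector gives
\[
{\rm tr}\,\varphi(PQP)\ge{\rm tr}\,P\varphi(Q)P,
\]
and the right-hand side is the ferromagnetic value.
Equality requires $PQ(1-P)=0$.
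This fails for the cuboc2, since $J_1\ne0$ and neighboring spins are not parallel.

Property (P1) is less evident, because $Q$ has lines of zero modes and ${\cal G}$ contains further states.
For example, the spins may lie on any circle of latitude and wind $0$, $+1$, and $-1$ times around the three sublattices of hexagons.
We prove periodicity without listing all the solutions.

Use coordinates with $y_1+y_2+y_3=0$, in which the hexagon centers are the integer points.
The straight lattice lines are $y_a\in{\mathbb Z}+\frac12$, and the rows of hexagons are $y_a\in{\mathbb Z}$.
Any field that is affine on each hexagon can be written as
\begin{equation}
{\bm S}={\bm f}_1(y_1)+{\bm f}_2(y_2)+{\bm f}_3(y_3),
\label{rep}
\end{equation}
where each ${\bm f}_a$ is piecewise linear with kinks at half-integers.
To see this, match the field on the line $y_1=\frac12$ by ${\bm f}_2+{\bm f}_3$.
The remainder vanishes on that line, so it equals a constant ${\bm v}$ along the middle of the next row and $2{\bm v}$ on the next line.
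It can therefore be absorbed into ${\bm f}_1$, row by row.

Let ${\bm d}_a(i)$ be the slope of ${\bm f}_a$ at the integer $i$.
These sequences are bounded, and are defined up to a common constant vector.
The hexagon at $(i,j,k)$ has the vertices ${\bm m}\pm({\bm d}_a-{\bm d}_b)/2$, so that
\begin{eqnarray}
4x&=&|{\bm d}_1(i)-{\bm d}_2(j)|^2=|{\bm d}_2(j)-{\bm d}_3(k)|^2\nonumber\\
&=&|{\bm d}_3(k)-{\bm d}_1(i)|^2 .
\label{equi}
\end{eqnarray}

We call the jump ${\bm a}$ of ${\bm d}_a$ across a line its crease.
It is twice the second difference of ${\bm S}$ along any crossing line.
Let the $n$th edge of the line have the squared length $x_n$, and belong to a hexagon with center ${\bm m}_n$.
These hexagons lie alternately on the two sides.
For the site ${\bm S}$ between the edges $n$ and $n+1$, we have
\begin{eqnarray}
{\bm a}\cdot{\bm S}&=&-(x_n+x_{n+1}),\label{aS}\\
{\bm a}\cdot{\bm m}_n&=&|{\bm a}|^2/4-x_{n-1}-x_{n+1}.\label{am}
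\end{eqnarray}
The first relation follows from $|{\bm S}|=1$ along the crossing line.
For the second, let ${\bm M}_n$ be the midpoint of the edge in spin space.
The third vertex of the triangle on this edge is the unit vector $2{\bm M}_n-{\bm m}_n+{\bm a}/2$, and $|2{\bm M}_n-{\bm m}_n|^2=1+2x_n$.

If one crease vanishes, Eq.~(\ref{aS}) makes ${\bm S}$ constant on that line.
Then all crossing creases vanish, and the state is ferromagnetic.
We may thus assume that no crease vanishes.

{\bf Lemma 3.}
{\it There is an $r$ such that two ground states agreeing on a disk of radius $r$ agree everywhere.}

{\it Proof.}
We first show that agreement on a long segment of a line extends to the adjacent hexagons.
On a given side, their centers differ between the two states by a constant ${\bm v}$.
Suppose that ${\bm v}\ne0$, and call its direction vertical.
Since ${\bm m}\cdot{\bm S}=|{\bm m}|^2=1-x$ in both states, the segment lies on the equator, and the centers on this side have a constant height $z\ne0$.

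Consider one of the two states.
Consecutive centers in a row differ by the sum of their edge vectors on the line, so the centers on the other side also have a constant height, possibly zero.
On either side, the horizontal part of ${\bm m}$ is ${\bm M}(1-x)/(1-x/4)$, which gives
\[
z^2=3x(1-x)/(4-x).
\]
Thus $x$ takes at most two values on each side, $p,q\in(0,1)$ on the first and $p',q'\in[0,1]$ on the second, with
\begin{equation}
(4-p)(4-q)=(4-p')(4-q')=12 .
\label{roots}
\end{equation}
Substituting this form of ${\bm m}$ into Eqs.~(\ref{aS}) and (\ref{am}) yields
\begin{equation}
x_{n-1}+x_{n+1}=F\,\frac{4-x_n}{2+x_n},
\label{rec}
\end{equation}
where $F=|{\bm a}|^2/4-a_zz+4z^2/3$ is constant on each side.
The hexagons on the second side cannot all be points, since they would then coincide and force $x=0$ on the first side.
Hence $F>0$ on both sides.
The sequence $x_n$ is periodic, with period at most 8, and the sum of the two neighbors determines $x_n$ and conversely.

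If $x$ is constant on one side, it is constant on both.
Equation~(\ref{aS}) then forces ${\bm S}$ to alternate between two points of the equator.
Consecutive hexagons on the first side would have the same edge vector and the same center, which is impossible.

Otherwise, we can name the values so that $p$ has the neighbors $p',q'$, and $q$ has the neighbors $q',q'$.
Then $p'$ has the neighbors $p,p$, and $q'$ has the neighbors $p,q$.
Equation~(\ref{roots}) implies $(4-q)/(2+q)=2/(2-p)$, and so Eq.~(\ref{rec}) gives
\[
\frac{2q'}{p'+q'}=\frac{2-q}{2-p},\qquad\frac{2p}{p+q}=\frac{2-p'}{2-q'} .
\]
Subtracting 1 from each equation and multiplying, we find $(p+q)(p'+q')=(2-p)(2-q')$.
However, $q=4(1-p)/(4-p)<2(1-p)$, and likewise $p'\le2(1-q')$.
This is a contradiction, so ${\bm v}=0$.

Now apply Eq.~(\ref{rep}) to the difference of the two states.
The nearest lines with nonzero crease bound a convex polygon, possibly unbounded, that contains the disk apart from a margin of bounded width.
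The difference vanishes on this polygon.
It has at most six sides, so one of them is long unless it is the whole plane.
By the above, the crease on that side vanishes, which is a contradiction. \hfill$\Box$

{\bf Lemma 4.}
{\it If $x$ takes at most $M$ values on a sufficiently long strip of rows of width $2r+O(1)$, then the state is periodic.
The required length and the period are bounded in terms of $M$.}

{\it Proof.}
A triangle is fixed up to O(3) by its sides, and a hexagon with a given edge has at most two positions.
Thus only boundedly many disks of radius $r$ occur in the strip, up to O(3).
By Lemma 3, a bounded translation along the rows, say those of fixed $y_1$, acts as some ${\cal R}\in{\rm O}(3)$.
Doubling the translation, we take ${\cal R}$ to be a rotation.

Suppose that its order exceeds 3.
It fixes the creases of the first family, so we can place all ${\bm d}_1(i)$ on its axis.
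The value sets of ${\bm d}_2$ and ${\bm d}_3$ are then invariant under ${\cal R}$.
By Eq.~(\ref{equi}), every pair ${\cal R}^n{\bm d}_2(j),{\bm d}_3(k)$ forms an equilateral triangle with a point of the axis.

Assume that both points are off the axis.
If their heights differ, the third point and the side length are independent of $n$, which is impossible for three distinct rotations.
If their heights agree, so do their radii, and the side is at least this radius.
Their azimuths then always differ by at least $60^\circ$, which is impossible for an order above 3.

Hence one whole family, say ${\bm d}_3$, lies on the axis.
Then ${\bm d}_1(i)+{\bm d}_3(k)$ is twice the axial part of ${\bm d}_2(-i-k)$.
So ${\bm d}_1$ is a bounded arithmetic progression, and its creases vanish, contrary to our assumption.

The order is therefore at most 3, and ${\bm d}_2$ and ${\bm d}_3$ have bounded periods.
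Then $x$ takes boundedly many values on the whole lattice, and the argument applies in a second direction. \hfill$\Box$

{\bf Lemma 5.}
{\it Let ${\bm c}_a(t)$, $a=1,2,3$, be real trigonometric polynomials in ${\mathbb R}^3$.
If the points ${\bm c}_a(t_a)$ form an equilateral triangle, possibly a point, whenever $t_1+t_2+t_3=0$, then at most one ${\bm c}_a$ is nonconstant.}

{\it Proof.}
Suppose that the degrees obey $n_1\ge n_2\ge n_3$ with $n_2>0$.
Let ${\bm A}$ and ${\bm B}$ be the leading coefficients of ${\bm c}_1$ and ${\bm c}_2$.
With $\omega=e^{2\pi i/3}$, the vector ${\bm Y}={\bm c}_1+\omega{\bm c}_2+\omega^2{\bm c}_3$ satisfies ${\bm Y}\cdot{\bm Y}=0$.
Its Newton polygon in $(t_1,t_2)$ is the convex hull of $\pm(n_1,0)$, $\pm(0,n_2)$, and $\pm(n_3,n_3)$.

The part of ${\bm Y}$ on each edge also has zero square.
So the vertex coefficients are null vectors, and those at the two ends of an edge are orthogonal, unless its midpoint carries a term.
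Orthogonal null vectors in ${\mathbb C}^3$ are parallel, but ${\bm A}$ is not parallel to $\bar{\bm A}$.
A midpoint term must therefore occur, which means $n_1=n_2=2n_3=:2n$.
The edge from $(2n,0)$ to $(0,-2n)$ gives ${\bm A}\parallel\bar{\bm B}$.
Call the plane spanned by ${\rm Re}{\bm A}$ and ${\rm Im}{\bm A}$ horizontal.

Compare the coefficients of $e^{2int_1}$ in $|{\bm c}_1-{\bm c}_2|^2=|{\bm c}_3-{\bm c}_2|^2$ at fixed $t_2$.
This gives ${\bm A}\cdot{\bm c}_2(t)={\rm const}+({\bm A}\cdot{\bm B})e^{2int}$.
Thus the horizontal part of ${\bm c}_2$, and likewise that of ${\bm c}_1$, runs through a circle.
The same comparison in $|{\bm c}_1-{\bm c}_3|^2=|{\bm c}_2-{\bm c}_3|^2$ at fixed $t_3=t$ gives
\[
{\rm const}-{\bm A}\cdot{\bm c}_3(t)=e^{2int}\,[{\rm const}-\bar{\bm B}\cdot{\bm c}_3(t)] .
\]
Since ${\bm c}_3$ has degree $n$ and ${\bm A}\parallel\bar{\bm B}$, the product ${\bm A}\cdot{\bm c}_3$ is constant.
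We can thus place ${\bm c}_3$ on the vertical axis, and the heights obey
\[
2z_3(t_3)[z_1(t_1)-z_2(t_2)]=|{\bm c}_1(t_1)|^2-|{\bm c}_2(t_2)|^2 .
\]
Unless $z_1-z_2$ vanishes identically, the lexicographically leading term on the left involves both $t_1$ and $t_2$, whereas no term on the right does.
So ${\bm c}_1$ and ${\bm c}_2$ run through the same circle about the axis.
When they meet, ${\bm c}_3$ must be at the same point, off the axis.
This is a contradiction. \hfill$\Box$

We can now prove (P1).
The first task is to show that each ${\bm d}_a$ obeys a linear recurrence of bounded order, unless Lemma 4 applies directly.
Fix a large absolute constant $n$, and let $X$ be the shift of sequences.
For $1\le j\le n$, Eq.~(\ref{equi}) reads $\psi_j=X^j\phi_j$, where
\[
\psi_j(i)=|{\bm d}_1(i)-{\bm d}_2(j)|^2,\quad\phi_j(i)=|{\bm d}_3(-i)-{\bm d}_2(j)|^2 .
\]
Each $\psi_j$ is a real combination of five sequences: $1$, $|{\bm d}_1|^2$, and the components of ${\bm d}_1$.
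The same holds for $\phi_j$ with ${\bm d}_3(-i)$.

Treat these ten sequences as free generators over the field ${\mathbb R}(X)$, and take the quotient by the $n$ relations.
Fix a basis of the quotient, and define the degree of a nonzero element as the largest degree of its coordinates.
Elements of distinct degrees are linearly independent over ${\mathbb R}$, so the $\psi_j$ and the $\phi_j$ each have at most five degrees.
If $\psi_j$ is nonzero in the quotient, then $j=\deg\psi_j-\deg\phi_j$, which allows at most 25 values of $j$.
For every other $j$, Cramer's rule gives a nonzero polynomial in $X$ of degree at most $10n$ that annihilates the sequence $\psi_j$.
The same holds for $|{\bm d}_1(i)-{\bm d}_3(k)|^2$ with $1\le k\le n$.

If the nonexceptional points ${\bm d}_2(j)$ and ${\bm d}_3(k)$ span ${\mathbb R}^3$ affinely, differences of four such sequences give a recurrence of bounded order for ${\bm d}_1$.
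Otherwise, these points lie in a plane, which we call horizontal, for $j$ and $k$ in two intervals of length about $n/26$.
In the corresponding rhombus, put ${\bm u}=(2{\bm d}_1-{\bm d}_2-{\bm d}_3)/4$, so that $|{\bm u}|^2=3x/4$.
The heights $m_z$ and $u_z$ are constant along each row of fixed $i$.
Since ${\bm m}$, ${\bm u}$, and the horizontal edge are mutually orthogonal, we have
\[
\frac{m_z^2}{1-x}+\frac{4u_z^2}{3x}=1\qquad(0<x<1).
\]
Thus $x$ takes at most four values in each row, and Lemma 4 gives a bounded period if $n$ is large enough.

It remains to treat the case where all three ${\bm d}_a$ obey recurrences of bounded order.
Being bounded on ${\mathbb Z}$, they are sums of boundedly many terms $\xi^{y_a}$ with $|\xi|=1$ and constant vector coefficients.
Choose a homomorphism $\nu$ to ${\mathbb Z}$ from the group generated by the $\xi$'s, which is nonzero on each occurring $\xi$ that is not a root of unity.
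Multiply each term of ${\bm d}_a$ by $e^{i\nu(\xi)t_a}$.
For $t_1+t_2+t_3=0$ this preserves Eq.~(\ref{equi}), by the linear independence of characters.
If two of the sequences were not periodic, some hexagon would contradict Lemma 5.
So two are periodic, $x$ takes finitely many values, and the state is periodic by Lemma 4.

Finally, on each sublattice these states are exponential sums with a bounded number of terms.
The ground-state conditions for such sums need only be checked on a fixed finite box.
By the Tarski-Seidenberg theorem,\cite{BCR} the set of wave vectors that occur is therefore semialgebraic.
It is also countable, since all the states are periodic, and hence it is finite.
This proves (P1).

For (P2), note that $w=0$ means ${\bm m}=0$ on every hexagon.
In Eq.~(\ref{rep}) we can then take ${\bm f}_a=0$ at the integers, and Eq.~(\ref{equi}) gives ${\bm d}_a(i)=(-1)^i\sqrt2\,{\bm e}_a$ with orthonormal ${\bm e}_a$.
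These are the cuboc2 states.
If the creases ${\bm a}$ and ${\bm b}$ belong to adjacent edges of a hexagon with unit normal ${\bm n}$, they satisfy $({\bm a}+{\bm b})\cdot{\bm n}=0$ and $|{\bm a}\cdot{\bm n}|=\sqrt{8/3}$.

Consider a ground state within a small distance $\rho$ of these, and put $h=\max|{\bm m}|=O(\rho)$.
With $\gamma_{\bm a}=|{\bm a}|^2/4-2$, Eq.~(\ref{am}) becomes ${\bm a}\cdot{\bm m}=\gamma_{\bm a}+O(h^2)$.
Since ${\bm m}\parallel{\bm n}$, any two crossing lines satisfy $\gamma_{\bm a}+\gamma_{\bm b}=O(\rho h)$.
Three pairwise crossing lines then give $\gamma_{\bm a}=O(\rho h)$ for every line.
It follows that $h=O(\rho h)$, so $h=0$.
This proves (P2), and completes the proof of the Theorem.

In this letter, we have established 1st-order transitions for the cuboc1 and cuboc2 orders in stacked Kagome systems with purely bilinear exchange.
For the $J_1-J_d$ system, the 1st-order cuboc2 transition inferred from finite-size histograms in Ref.~\citen{SO} is now proved in the bulk limit near $J_d=|J_1|/2$, for every $J_c\ne0$.
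Its temperature obeys $T_c=(J_d-|J_1|/2)[\lambda_*^{-1}+o(1)]$, with $\lambda_*$ given by Eq.~(\ref{slope}).
The entropy jump per spin is at least $\lambda_*w_0-o(1)$, so it stays positive even as $T_c\to0$.
For the cuboc1, the phase above $T_c$ has local $\sqrt3\times\sqrt3$ order, and $\lambda_*=2(s_{\sqrt3\times\sqrt3}-s_{\rm c})$.

The result has definite limits.
We have not estimated $\delta_0$, so the particular point $J_d=0.7$ simulated in Ref.~\citen{SO} is not shown to be covered.
We have not proved magnetic long-range order, or uniqueness of $T_c$ within the stated window.
In case (II), we have not determined which member of ${\cal G}'$ is selected above $T_c$.
In neither case is the upper phase claimed to be paramagnetic, and the direct transition from the paramagnet to the cuboc1 at $J_2=0$ remains open.

Lemmas 1 and 2 use the in-plane couplings only through the sum-of-squares form and the periodicity of the ground states.
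They therefore apply to other stacked frustrated magnets with these two properties, where they reduce the proof of a low-temperature 1st-order transition to a ground-state and spin-wave calculation.

\end{document}
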